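\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Rt}{\widetilde{R}}
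\newcommand{\Lt}{\widetilde{L}}

\begin{document}

\title{A finitely presented simple left orderable group \\ with vanishing bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finitely presented simple left orderable group whose bounded cohomology vanishes in every positive degree, with coefficients in every separable dual Banach module. We prove the same vanishing for the finitely generated simple left orderable groups of Hyde--Lodha and of Matte Bon--Triestino, for which it was known with trivial coefficients. These results strengthen the known answers to Question 8 of Navas's 2018 ICM list.
\end{abstract}

\section{Introduction}

\emph{Left orderable} groups are those carrying a total order preserved by left translations. The countable ones are exactly the countable subgroups of $\Homeo^+(\R)$. Witte Morris proved that a non-trivial finitely generated left orderable group which is amenable must be \emph{indicable}, that is, must map onto $\Z$ \cite{WM}. By a theorem of Johnson, a group $\Gamma$ is amenable if and only if its bounded cohomology $\HH^n_b(\Gamma;E)$ vanishes for all $n\geq 1$ and all dual Banach modules $E$ \cite{Johnson}. One may therefore ask how much of this vanishing is needed to force indicability. Navas singled out the first case.

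\begin{question}[{\cite[Question 8]{Navas}}]
\label{q}
Can a non-trivial finitely generated left orderable group $\Gamma$ with $\HH^2_b(\Gamma;\R)=0$ fail to be indicable?
\end{question}

Fournier-Facio and Lodha \cite{FL} answered this by proving that $\HH^2_b(G_\rho;\R)=0$, where $G_\rho$ is the finitely generated simple left orderable group attached by Hyde and Lodha to a quasi-periodic labelling $\rho$ \cite{HL}. With Campagnolo and Moraschini they later showed that $G_\rho$ is \emph{boundedly acyclic}, meaning that $\HH^n_b(G_\rho;\R)=0$ for all $n\geq 1$ \cite[Example 5.39]{CFLM}. Their proof also covers the groups $T(\varphi)$ of Matte Bon and Triestino \cite{MBT}. \\

These results leave room for improvement in two directions. The first concerns coefficients. Following \cite{lamplighters, CFLM}, we call $\Gamma$ \emph{separably boundedly acyclic} if $\HH^n_b(\Gamma;E)=0$ for all $n\geq 1$ and all separable dual Banach $\Gamma$-modules $E$. (The term in \cite{CFLM} is $\mathfrak{X}^{\mathrm{sep}}$-boundedly acyclic.) This is Johnson's condition with the word ``separable'' added.

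\begin{theorem}
\label{thm:grho}
The group $G_\rho$ is separably boundedly acyclic for every quasi-periodic labelling $\rho$. So is the group $T(\varphi)$, for every minimal homeomorphism $\varphi$ of the Cantor set.
\end{theorem}

The second direction is finite presentability. None of the groups in Theorem \ref{thm:grho} is finitely presented \cite{MBT, FeL}. The finitely presented simple left orderable groups of \cite{HL2} and the finitely presented left orderable monsters of \cite{FLZ} have non-zero homogeneous quasimorphisms, and so have non-zero second bounded cohomology. To our knowledge, no non-trivial finitely presented left orderable group was known to be both non-indicable and boundedly acyclic. Our main theorem covers both directions at once.

\begin{theorem}
\label{thm:main}
There exists an infinite, finitely presented, simple, left orderable group $G$ which is separably boundedly acyclic.
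\end{theorem}

By the theorems of Johnson and Witte Morris, separability cannot be removed from either statement. It can be removed for reflexive modules:

\begin{corollary}
\label{cor:reflexive}
Let $\Gamma$ be one of the groups $G$, $G_\rho$, $T(\varphi)$ above. Then $\HH^n_b(\Gamma;E)=0$ for all $n\geq 1$ and every isometric representation on a reflexive Banach space $E$. In particular, this holds for every unitary representation.
\end{corollary}

For the vanishing, we let the group act on increasing tuples of dyadic rationals, as in \cite{CFLM} (see also \cite{MN}). The stabilizers are handled by the main theorem of \cite{CFLM}. With non-trivial coefficients one is left with a complex of equivariant functions, whose exactness is no longer formal. We contract it using an idempotent family of means.

The group $G$ is an enlargement of $T(\varphi)$, where $\varphi$ is the Fibonacci subshift. The reason why $T(\varphi)$ is not finitely presented is that finitely many relations only see words of bounded length, and so cannot tell the subshift from a periodic one. We add self-similar homeomorphisms, in the spirit of \cite{Nek}, which run cellular automata on the subshift at smaller and smaller scales of the line. One relation between them then implies infinitely many others, by a mechanism reminiscent of Higman's rope trick \cite{Higman}. The automata come from a two-dimensional subshift of finite type coding a golden rotation of the torus. Subshifts of this kind have been studied by Labb\'e \cite{Labbe}, and a very similar arrangement of lines underlies the finitely presented simple amenable group of \cite{OpenAI}. As in that paper, finite presentability is proved for a central extension first, and the center is then shown to be finitely generated. \\

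Our method stops at finite presentability, and leaves the following open.

\begin{question}
Is there an infinite simple left orderable group of type $F_\infty$ which is boundedly acyclic? Is $G$ of type $F_\infty$?
\end{question}

\textbf{Notation:} Groups act on the left, and homology has integral coefficients. We write $\D=\Z[\frac12]$. For a compact totally disconnected space $Y$ and a group $L$, we denote by $C(Y,L)$ the group of locally constant maps $Y\to L$, and identify $L$ with the constant maps. If $U\subset Y$ is clopen and $f$ is a map from $Y$ to a group, then $f_U$ equals $f$ on $U$ and $1$ elsewhere. We put $L_U=\{f_U : f\in L\}$.

\section{Bounded cohomology and ordered sets}

We refer to \cite{Monod} for background on bounded cohomology. A \emph{separable dual module} is the dual of a real Banach space with a linear isometric action, this dual being separable in norm.

\subsection{Separably boundedly acyclic groups}

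We will use two known results.

\begin{theorem}[{\cite[Theorem 1.3]{CFLM}}]
\label{thm:ccc}
Suppose that for every finitely generated $H\leq\Gamma$ there is $t\in\Gamma$ such that $[H,t^pHt^{-p}]=1$ for all $p\geq 1$. Then $\Gamma$ is separably boundedly acyclic.
\end{theorem}

\begin{theorem}[{\cite[8.6]{Monod}}]
\label{thm:coamenable}
If $N\leq \Gamma$ is normal and $\Gamma/N$ is amenable, then the restriction $\HH^n_b(\Gamma;E)\to\HH^n_b(N;E)$ is injective for all $n$ and all dual modules $E$.
\end{theorem}

Here is our criterion. For trivial coefficients, compare \cite[Section 1]{CFLM}.

\begin{proposition}
\label{prop:criterion}
Let $\Gamma$ act on $\D$ by increasing bijections. Suppose that:
\begin{enumerate}
\item For every $n$, the action on the set $\D^{(n)}$ of strictly increasing $n$-tuples is transitive.
\item Each element is affine, with slope a power of $2$, on some left neighbourhood $(y,x]$ of each $x\in\D$.
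\item The stabilizer of each non-empty finite subset of $\D$ is separably boundedly acyclic.
\end{enumerate}
Then $\Gamma$ is separably boundedly acyclic.
\end{proposition}

\subsection{Idempotent means}

Fix $\Gamma$ as in Proposition \ref{prop:criterion} and a separable dual module $E$. A mean on $\D$ can be evaluated on bounded $E$-valued functions, by pairing with the predual. A \emph{left system} is a $\Gamma$-equivariant family $(\mu_x)_{x\in\D}$ of means on $\D$ such that $\mu_x$ gives full mass to $(y,x)$ for every $y<x$.

\begin{lemma}
\label{lem:idempotent}
There is a left system such that $\mu_x\big(y\mapsto\mu_y(u)\big)=\mu_x(u)$ for all $x$ and all bounded $u$.
\end{lemma}

\begin{proof}
By Item 2, applying a fixed Banach limit to the sequence $u(x-2^{-k})$ defines a left system. So left systems form a non-empty compact space in the pointwise weak-$*$ topology. They form a semigroup under $(\mu\mu')_x(u)=\mu_x(y\mapsto\mu'_y(u))$, and $\mu\mapsto\mu\mu'$ is continuous for each $\mu'$. Such a semigroup has an idempotent, by the Ellis--Numakura Lemma \cite{Ellis}.
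\end{proof}

We fix such a system. The next lemma uses that every non-empty bounded subset of a separable dual has non-empty weak-$*$ open slices of arbitrarily small diameter \cite{NP}.

\begin{lemma}
\label{lem:constant}
Let $H$ be the stabilizer of $x_1<\cdots<x_n$, and let $u:\D\cap(-\infty,x_1)\to E$ be bounded and $H$-equivariant. Then $v(x)=\mu_x(u)$ is independent of $x\leq x_1$.
\end{lemma}

\begin{proof}
The map $v$ is $H$-equivariant, so by Item 1 the number $c=\|v(x)-v(y)\|$ is the same for all $y<x<x_1$. Suppose that $c>0$. Choose $\xi$ in the predual and $a\in\R$ such that $\{v(x) : x<x_1,\ \langle v(x),\xi\rangle>a\}$ is non-empty of diameter less than $c$. If $v(x)$ lies in this set, then so does $v(y)$ for some $y<x$, because $v(x)=\mu_x(v)$. This is a contradiction. So $v$ is constant to the left of $x_1$, and $v(x_1)=\mu_{x_1}(v)$ is the same constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
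The simplicial cochain complex
$$0\to E\to\ell^\infty(\D^{(1)},E)\xrightarrow{d}\ell^\infty(\D^{(2)},E)\xrightarrow{d}\cdots$$
has a bounded contracting homotopy, given by a weak-$*$ ultralimit as the first variable tends to $-\infty$. By Item 1 and the Eckmann--Shapiro Lemma \cite[Proposition 10.1.3]{Monod}, the bounded cohomology of $\Gamma$ with coefficients in $\ell^\infty(\D^{(n)},E)$ is that of a stabilizer with coefficients in $E$. This vanishes in positive degrees by Item 3. The usual double complex argument now shows that $\HH^\bullet_b(\Gamma;E)$ is the cohomology of $\ell^\infty(\D^{(\bullet+1)},E)^\Gamma$.

Let $f\in\ell^\infty(\D^{(n+1)},E)^\Gamma$ be a cocycle, with $n\geq1$. The function
$$b(x_1,\ldots,x_n)=\mu_{x_1}\big(f(\cdot,x_1,\ldots,x_n)\big)$$
is bounded and equivariant. Applying $\mu_{x_0}$ to $df(\cdot,x_0,\ldots,x_n)=0$ gives
$$f(x_0,\ldots,x_n)=\mu_{x_0}\big(f(\cdot,x_1,\ldots,x_n)\big)+\sum_{i=1}^n(-1)^i\,b(x_0,\ldots,\widehat{x_i},\ldots,x_n).$$
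By Lemma \ref{lem:constant}, the first term on the right is $b(x_1,\ldots,x_n)$. Hence $f=db$.
\end{proof}

\section{The groups $G_\rho$ and $T(\varphi)$}

\subsection{Thompson's groups}

An increasing homeomorphism between intervals is \emph{dyadic} if it has a discrete set of breakpoints, all in $\D$, and has the form $x\mapsto 2^kx+b$ with $k\in\Z$, $b\in\D$ on each piece. Thompson's group $F$ consists of the dyadic homeomorphisms of $[0,1]$. The lift $\Tb$ of Thompson's group $T$ consists of the dyadic homeomorphisms of $\R$ commuting with $\tau:x\mapsto x+1$. We use the following standard facts \cite{CFP}. Both groups are finitely presented. Any two compact intervals with endpoints in $\D$ are related by a dyadic homeomorphism. The group $F'$ is simple, consists of the elements that are trivial near $0$ and $1$, and is generated by elements supported in arbitrarily short intervals. The group $\Tb$ is generated by the copies of $F'$ supported on arcs of $\R/\Z$.

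Since $F'$ is perfect, $[F'_U,F'_V]=F'_{U\cap V}$ in $C(Y,F')$. So $C(Y,F')$ is generated by $F'$ and the $F'_U$, where $U$ ranges over any family generating the Boolean algebra of clopen sets.

Let $j:F\to F'$ send $f$ to its affine copy supported on $[\frac14,\frac12]$. Put $\bar f(x)=1-f(1-x)$ and $\bar\jmath(f)=j(\bar f)$.

\begin{lemma}
\label{lem:H2}
We have $\HH_2(F')\cong\Z$, and so $\HH_2(C(Y,F'))\cong C(Y,\Z)$. On $\HH_2(F')$, the map $j$ induces $1$ and $\bar\jmath$ induces $-1$.
\end{lemma}

\begin{proof}
The first isomorphism is due to Ghys and Sergiescu \cite{GS}. The second follows by the K\"unneth formula and a direct limit. On each finitely generated subgroup of $F'$, the map $j$ agrees with an inner automorphism, so it induces $1$.

Write $g_\pm(x)$ for the base $2$ logarithms of the one-sided slopes of $g$. Consider the discrete Godbillon--Vey cocycle of \cite{GS}, in the form
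$$(g,h)\mapsto\sum_x\big(g_-(h(x))\,h_+(x)-g_+(h(x))\,h_-(x)\big).$$
Let $f$ be supported on $[\frac14,\frac12]$ with $f_-(\frac12)=1$. Then $f$ commutes with $\bar f$, and the cocycle takes the value $2$ on the cycle $(f,\bar f)-(\bar f,f)$. The automorphism $g\mapsto\bar g$ negates this non-zero class, so it induces $-1$.
\end{proof}

An \emph{$\epsilon$-push} of an interval $[u,v]$ of length more than $2\epsilon$ is a dyadic homeomorphism of it which is trivial near the endpoints and sends $u+\epsilon$ to the right of $v-\epsilon$. All its positive powers move $[u+\epsilon,v-\epsilon]$ off itself.

\subsection{The group $G_\rho$}

A quasi-periodic labelling is a map $\rho:\frac12\Z\to\{a^{\pm1},b^{\pm1}\}$, with values $a^{\pm1}$ exactly on $\Z$, such that every finite subword recurs with bounded gaps and its formal inverse also occurs. A \emph{$k$-symmetry at} $I=[n,n+1]$, where $n\in\Z$, is an isometry $\sigma$ of $\R$ preserving $\Z$ such that $\rho(\sigma u)=\rho(u)^{\pm1}$ for all $u\in\frac12\Z$ within distance $k$ of $I$. Here the sign is the orientation of $\sigma$.

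By \cite[Theorem 1.8]{HLNR}, $G_\rho$ consists of the dyadic homeomorphisms $g$ of $\R$ for which there is a constant $k$ such that $g\sigma=\sigma g$ on $I$, for every $I$ and every $k$-symmetry $\sigma$ at $I$. Moreover, $G_\rho$ can move any compact interval into $(0,1)$, and it has a subgroup acting on $[0,1]$ as $F'$ (see \cite[Section 3]{FL}).

\begin{proof}[Proof of Theorem \ref{thm:grho} for $G_\rho$]
Items 1 and 2 of Proposition \ref{prop:criterion} follow from the facts just recalled. For Item 3 it suffices to consider a non-empty finite set $S\subset\D\cap(0,1)$. Taking slopes maps its stabilizer to an abelian group, and the kernel $N$ consists of the elements that are trivial near $S$. By Theorem \ref{thm:coamenable}, it is enough to check the hypothesis of Theorem \ref{thm:ccc} for $N$.

Let $H\leq N$ be finitely generated, and let $k$ be a constant as above for all its generators. Let $\widetilde S$ be the union of the images of $S$ under the $k$-symmetries at $[0,1]$. Then $H$ is trivial on the $\epsilon$-neighbourhood of $\widetilde S$, for all small $\epsilon$. The set $\widetilde S$ is contained in $\pm S+\Z$, and by quasi-periodicity its gaps have length at most some integer $l$.

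Call two gaps equivalent if one is carried to the other by an isometry which is a $k$-symmetry at each interval $[n,n+1]$ meeting it. There are finitely many classes. The isometry is unique: a reflection of this kind preserving a gap would fix a point of $\frac12\Z$ in it, whose label would be its own inverse. Choose an $\epsilon$-push of one gap in each class, and transport it to the others. The resulting homeomorphism $t$ satisfies the above description of $G_\rho$ with constant $k+l+2$. So $t\in N$, and all positive powers of $t$ move the support of $H$ off itself.
\end{proof}

\subsection{The group $T(\varphi)$}
\label{ss:tphi}

Let $\varphi$ be a minimal homeomorphism of a Cantor set $X$. Let $\cH$ be the group of families $g=(g_z)_{z\in X}$ in $\Homeo^+(\R)$ such that $(z,x)\mapsto g_z(x)$ is continuous and
$$g_{\varphi z}(x)=g_z(x+1)-1.$$
It acts faithfully on the suspension of $\varphi$. By minimality each evaluation $g\mapsto g_z$ is injective, so $\cH$ is left orderable. The subgroup $T(\varphi)$ consists of those $g$ such that each $g_z$ is dyadic and $z\mapsto g_z|_{[0,1]}$ is locally constant. It is simple \cite[Theorem B]{MBT}, and its constant families form $\Tb$.

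Call $g\in\cH$ \emph{tame} if, near every point of $X\times\D$, it is given by a dyadic map independent of $z$. Tame elements form a group containing $T(\varphi)$. So the following completes the proof of Theorem \ref{thm:grho}.

\begin{proposition}
\label{prop:tame}
Every group $\Gamma$ of tame elements which contains $T(\varphi)$ is separably boundedly acyclic.
\end{proposition}

\begin{proof}
Fix $z\in X$ and let $\Gamma$ act on $\D$ through $g\mapsto g_z$. Item 2 of Proposition \ref{prop:criterion} is clear. Let $J$ be a compact interval with endpoints in $\D$. Choose a clopen neighbourhood $U$ of $z$ whose return times exceed the length of $J$. Letting dyadic homeomorphisms of $J$ act on $U\times J$ gives elements of $T(\varphi)$, and this proves Item 1.

For Item 3 we argue as for $G_\rho$. Let $H$ be a finitely generated group of elements fixing $S$ with slope $1$ on both sides. By tameness, $H$ is trivial on $U\times(S+[-\epsilon,\epsilon])$ for some clopen $U\ni z$ and all small $\epsilon$. For $y\in X$ put $\widetilde S_y=\bigcup\{S+n : \varphi^ny\in U\}$. By minimality, only finitely many lengths occur among the gaps of these sets. Choose an $\epsilon$-push for each length, and let $t_y$ act on each gap of $\widetilde S_y$ by a translate of it. Then $t\in T(\varphi)$ is trivial near $\{z\}\times S$, and its positive powers move the support of $H$ off itself.
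\end{proof}

\section{The group $G$}

\subsection{A golden subshift}

From now on $\varphi$ denotes the shift on sequences.

\begin{proposition}
\label{prop:W}
There exist finite alphabets $\cA_0\subset\cA$, a subshift $W\subset\cA^\Z$ and a homeomorphism $\psi$ of $W$ commuting with $\varphi$, such that:
\begin{enumerate}
\item The configurations $\big((\varphi^m\psi^nw)(0)\big)_{m,n}$, for $w\in W$, form a minimal $\Z^2$-subshift of finite type.
\item The subshift $X=W\cap\cA_0^\Z$ is infinite and minimal.
\item $C(W,\Z)$ is a finitely generated module over $\Z[\varphi^{\pm1},\psi^{\pm1}]$, and $C(X,\Z)$ is a finitely generated module over $\Z[\varphi^{\pm1}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta$ be the golden ratio, $\alpha=\beta-1=\beta^{-1}$, and $\cO=\Z+\Z\alpha$. Consider the linear forms
$$\ell_1=x,\qquad \ell_2=y,\qquad \ell_3=x+\beta y,\qquad \ell_4=\beta x+y.$$
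The determinant of any two of them is a unit of the ring $\cO$. Call $p\in\R^2$ \emph{generic} if no $\ell_i(p)$ lies in $\cO$. With braces denoting fractional parts, put
$$c(x,y)=\big(\lfloor\{x\}+\alpha\rfloor,\ \lfloor\{y\}+\alpha\rfloor,\ \lfloor\{x\}+\beta\{y\}\rfloor,\ \lfloor\beta\{x\}+\{y\}\rfloor\big)\in\cA:=\{0,1,2\}^4.$$
Let $W\subset\cA^{\Z^2}$ be the closure of the configurations $w^p(m,n)=c(p+(m\alpha,n\alpha))$, for $p$ generic. Each block occurring in $W$ occurs at the origin of $w^p$ for all generic $p$ in an open set. Since translation by $\alpha\Z^2$ is minimal on the torus, $W$ is minimal. \\

\emph{Finite type.} For $w=w^p$ and $h_i(k)=\lfloor\ell_i(p)+k\alpha\rfloor$, the four entries of $w(m,n)$ are
\begin{equation}
\label{eq:heights}
\begin{aligned}
w_1&=h_1(m+1)-h_1(m), &\quad w_3&=h_3(m-h_2(n))+n-h_1(m)-h_2(n),\\
w_2&=h_2(n+1)-h_2(n), &\quad w_4&=h_4(n-h_1(m))+m-h_1(m)-h_2(n).
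\end{aligned}
\end{equation}
Now let $w$ be any configuration all of whose $3\times3$ blocks occur in $W$. We show that $w\in W$.

First, \eqref{eq:heights} holds for unique functions $h_i:\Z\to\Z$ with $h_1(0)=h_2(0)=0$. Indeed, $w_1$ depends only on $m$ and $w_2$ only on $n$, which defines $h_1,h_2$. The quantity $w_3(m,n)-n+h_1(m)+h_2(n)$ is unchanged when $(m,n)$ is replaced by $(m+w_2(m,n),n+1)$, because this is a condition on a $2\times2$ block. So it is a function of $m-h_2(n)$. This defines $h_3$, and $h_4$ is symmetric. For the same reason, all the $h_i$ have increments in $\{0,1\}$, and
\begin{equation}
\label{eq:upper}
h_3(m-h_2(n)-1)+n-h_1(m)-h_2(n)\leq1,
\end{equation}
which for $w^p$ expresses that $\{x\}+\beta\{y\}-\alpha<2$.

Let $B_i=\{q+k\alpha : q,k\in\Z,\ q+h_i(k)\geq0\}\subset\cO$. This set is stable under adding $1$, $\alpha$ and $\beta$. For $a=m\alpha-h_1(m)$ and $b=n\alpha-h_2(n)$, the inequality $w_3\geq0$ says that $a+\beta b\in B_3$, and \eqref{eq:upper} says that $(a-1)+\beta(b-1)\notin B_3$. Hence
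\begin{equation}
\label{eq:cuts}
B_1+\beta B_2\subset B_3,\qquad B_1^c+\beta B_2^c\subset B_3^c,
\end{equation}
and symmetrically for $B_4$.

Since $w_3$ is bounded, taking $n=0$ shows that $h_3-h_1$ is bounded. Therefore
$$h_1(m-h_2(n))-h_1(m)+n-h_2(n)=O(1).$$
This forces $|n|\leq2|h_2(n)|+O(1)$, so $h_2$ is onto $\Z$. Comparing with $m=0$ then shows that $h_1$ is a quasimorphism of $\Z$, so $h_1(m)=\xi m+O(1)$ for some $\xi\geq0$. Symmetrically $h_2(n)=\eta n+O(1)$. The displayed estimate and its symmetric version give $\eta(1+\xi)=1=\xi(1+\eta)$, whence $\xi=\eta=\alpha$. So $B_1$ and $B_2$ contain all large enough elements of $\cO\subset\R$, and are bounded below.

Suppose that $a\in B_1$ and $a+d\notin B_1$, where $0<d\in\cO$. There exists $b\notin B_2$ with $b+\alpha d\in B_2$. By \eqref{eq:cuts}, $a+\beta b+d$ lies both in $B_3$ and in its complement, which is absurd. So $B_1$ is a half-line in $\cO$, and so is $B_2$. By \eqref{eq:cuts} and the density of $\cO$, there is $p\in[0,1]^2$ such that each $B_i$ equals $\{a\in\cO : \ell_i(p)+a>0\}$, possibly together with the point $-\ell_i(p)$.

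If at most one $\ell_i(p)$ lies in $\cO$, then $w$ is the limit of $w^{p'}$, as the generic point $p'$ approaches $p$ from the appropriate side. Otherwise $p\in\cO^2$, and after translating $w$ we may assume that $p\in\{0,1\}^2$. Whether $-\ell_i(p)\in B_i$ is then decided by the values $h_i(k)$ with $|k|\leq1$, and so by the central $3\times3$ block of $w$. This is also the central block of $w^{p'}$, for some generic $p'\in(0,1)^2$. Thus $-\ell_i(p)\in B_i$ if and only if $\ell_i(p'-p)>0$, and $w$ is obtained by approaching $p$ along the segment from $p'$. So $w\in W$ in all cases. \\

\emph{The diagonal.} By \eqref{eq:heights}, the sequence $(w(m,m))_m$ determines $h_1$ and $h_2$. It also determines $h_3$ and $h_4$, because $m-h_2(m)$ and $m-h_1(m)$ take all integer values. We may thus identify $W$ with a subshift of $\cA^\Z$, where $\varphi$ is the translation by $(1,1)$. Let $\psi$ be the translation by $(1,0)$. This proves Item 1.

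Let $\cA_0$ consist of the letters whose first two entries agree. Then $X$ is defined by $B_1=B_2$. In this case $p=(x,x)$ and $\ell_3(p)=\ell_4(p)=\beta^2x$, so $B_1$ determines $B_3$ and $B_4$; when $x\in\cO$ this uses \eqref{eq:cuts}. Hence $w\mapsto w_1$ identifies $X$ with the Sturmian subshift of slope $\alpha$, which gives Item 2. \\

\emph{Modules.} The module $C(X,\Z)$ is spanned by indicators of arcs with endpoints in $\cO/\Z$. So it is generated by $1$ and one arc of length $\alpha$.

Let $\mathcal M$ be the ring of functions on generic points generated by the indicators of the half-planes $\{\ell_i>a\}$, $a\in\cO$. Three lines cut the plane into at most seven regions, so one of the eight sign patterns is missing. This expresses a product of three indicators in terms of shorter products. Thus $\mathcal M$ is spanned by products of at most two indicators. These fall into finitely many $\cO^2$-orbits, since the determinants are units. The group ring of $\cO^2\cong\Z^4$ is Noetherian, so the submodule of functions with bounded support is finitely generated. Summing over $\Z^2$-translates maps it onto a finitely generated $\Z[\varphi^{\pm1},\psi^{\pm1}]$-module of functions on the torus. This module contains $C(W,\Z)$, embedded by evaluation at the $w^p$. Item 3 follows.
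\end{proof}

\subsection{Charts and special elements}

We apply Section \ref{ss:tphi} to the subshift $X$ of Proposition \ref{prop:W}. For a map $f$ defined on a subshift, write $\varphi f=f\circ\varphi^{-1}$. Let $P\leq\cH$ be the group of families with $g_z(0)=0$ for all $z$. We identify it with the group of continuous families of increasing homeomorphisms of $[0,1]$, so that $C(X,F)\leq P$.

A \emph{chart} is a dyadic embedding $e:[0,1]\to\R$ whose image has length less than $1$. It is \emph{inner} if its image lies in $(0,1)$. The group $F$ is transitive on inner charts, and $\Tb$ is transitive on charts, with stabilizers isomorphic to $F$. Two charts are \emph{disjoint} if their images in $\R/\Z$ have disjoint interiors. For $p\in P$, let $p^e\in\cH$ be the element given by $ep_ze^{-1}$ on $e[0,1]$ and trivial outside $e[0,1]+\Z$. For $t\in\Tb$ and $e'$ inner we have
$$tp^et^{-1}=p^{te},\qquad p^{\tau e}=(\varphi p)^e,\qquad (p^{e'})^e=p^{ee'}.$$

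Let $\Omega=X\times W^3$, with the diagonal shift and with coordinates $\omega_0,\ldots,\omega_3$. We identify a clopen set $V\subset X$ with $V\times W^3$. A \emph{move} is one of the following finitely many self-maps of $\Omega$:
\begin{enumerate}[(i)]
\item apply one of $\varphi^{\pm1},\psi^{\pm1}$ to one of $\omega_1,\omega_2,\omega_3$;
\item send $\omega$ to $(\omega_0,\omega_{c_1},\omega_{c_2},\omega_{c_3})$, where $c_1,c_2,c_3\in\{0,1,2,3\}$.
\end{enumerate}
Moves commute with $\varphi$ and preserve $\omega_0$. Each move $\Theta$ gives two endomorphisms of $C(\Omega,F)$:
$$m\mapsto j\circ m\circ\Theta,\qquad m\mapsto\bar\jmath\circ m\circ\Theta.$$
We list all of them as $\theta_1,\ldots,\theta_r$. They take values in the perfect group
$$M:=C(\Omega,F').$$
We also define $\theta_0:C(\Omega,F)\to C(X,F)$ by $(\theta_0m)(z)=m(z,z,z,z)$.

The \emph{standard interval} with address $u$, a non-empty binary word, consists of the points of $[0,1]$ having a binary expansion that starts with $u$. We identify it with the affine chart onto it. For $1\leq i\leq r$, let $e_i$ be the standard interval with address $1^{2i}0$, and let $e_0$ be the affine chart onto $[\frac18,\frac14]$. Their images are separated by gaps. So for each $i\geq1$ we can fix $t_i^+,t_i^-\in F$ which fix the charts $e_k$, $k\neq i$, and are such that $e_i$, $t_i^+e_i$, $t_i^-e_i$ have pairwise disjoint images.

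\begin{definition}
For $m\in C(\Omega,F)$, the \emph{special element} $\iota(m)\in P$ is defined as follows. For every $k\geq0$ and $i_1,\ldots,i_k\in\{1,\ldots,r\}$, it acts as $\theta_0\theta_{i_k}\cdots\theta_{i_1}m$ in the chart $e_{i_1}\cdots e_{i_k}e_0$. It is trivial elsewhere.
\end{definition}

These charts have disjoint images, with lengths tending to $0$. So $\iota$ is a well-defined homomorphism. It satisfies $\iota(\varphi m)=\varphi\iota(m)$, and $\iota(m_V)=\iota(m)_V$ for clopen $V\subset X$. Moreover,
\begin{equation}
\label{eq:recursion}
\iota(m)=(\theta_0m)^{e_0}\prod_{i=1}^r\iota(\theta_im)^{e_i}.
\end{equation}

\begin{lemma}
\label{lem:special}
Special elements are tame. If $m\neq1$, then some $\iota(m)_z$ has infinitely many breakpoints in $[0,1]$.
\end{lemma}

\begin{proof}
The charts in the definition accumulate only at points whose binary expansion is an infinite concatenation of words $1^{2i}0$ with $1\leq i\leq r$. These points are not in $\D$, which proves tameness. Suppose that $m$ is non-trivial somewhere on $\{z\}\times W^3$. The moves of type (i) generate a group acting minimally on this set. So infinitely many words in the moves take $(z,z,z,z)$ into the support of $m$, and $\iota(m)_z$ is non-trivial in infinitely many of the charts.
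\end{proof}

\subsection{The definition of $G$}

\begin{definition}
The group $G\leq\cH$ is generated by $T(\varphi)$ and the elements $\iota(m)^e$, where $m\in M$ and $e$ is a chart.
\end{definition}

By \eqref{eq:recursion}, $G$ contains $\iota(m)^e$ for all $m\in C(\Omega,F)$.

\begin{proposition}
\label{prop:easy}
The group $G$ is infinite, left orderable, simple and separably boundedly acyclic.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:tame} and Lemma \ref{lem:special}, only simplicity needs proof. Let $N\neq1$ be normal in $G$. By the double commutator lemma \cite[Lemma 2.1]{MBT}, there is a non-empty open subset of the suspension such that $N$ contains all commutators of elements supported in it. So $N$ meets the simple group $T(\varphi)$ non-trivially, and hence contains it. Given a chart $e$, choose $t\in\Tb$ such that $te$ is disjoint from $e$. Modulo $N$, the groups $\iota(M)^e$ and $\iota(M)^{te}$ coincide and commute. As $M$ is perfect, $\iota(M)^e\leq N$. Thus $N=G$.
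\end{proof}

\section{The structure of $G$}

In this section we show that $G$ is finitely generated, and then describe an infinite set of defining relations.

\subsection{A finitely generated subgroup of $P$}

Let $A=F^{\cA^4}$, a finite power of $F$. Reading the four letters at position $0$ defines a homomorphism $A\to C(\Omega,F)$. Let $R\leq P$ be generated by $F$, $C(X,F')$ and the elements $\iota(m)^e$, where $m\in C(\Omega,F)$ and $e$ is inner. It is $\varphi$-invariant, it contains all special elements, and it contains $R^e$ for every inner chart $e$.

\begin{lemma}
\label{lem:R}
The group $R$ is generated by $F$ and $\iota(A)^e$, for any one inner chart $e$. In particular, it is finitely generated.
\end{lemma}

\begin{proof}
Let $R_1$ be the subgroup they generate, and let $M_1=\{m\in C(\Omega,F) : \iota(m)^e\in R_1\}$. This group contains the image of $A$. Since $F\leq R_1$, it is unchanged if $e$ is replaced by another inner chart. By \eqref{eq:recursion}, for $t=t_i^\pm$,
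$$\iota(m)\,t\,\iota(m)^{-1}t^{-1}=\iota(\theta_im)^{e_i}\,\iota(\theta_im^{-1})^{te_i}.$$
Take the commutator of two such elements, one with $t_i^+$ and one with $t_i^-$. This shows that $[\theta_iM_1,\theta_iM_1]\leq M_1$. So if $F'_U\leq M_1$ and $\Theta$ is a move, then $j(F')_{\Theta^{-1}U}\leq M_1$. Conjugating by constants gives $F'_{\Theta^{-1}U}\leq M_1$. Every set $\{\omega_c(n)=a\}$ is the preimage of $\{\omega_1(0)=a\}$ under a composition of moves. Therefore $M\leq M_1$.

Now \eqref{eq:recursion} for $m\in M$ gives $C(X,F')^{ee_0}\leq R_1$, and conjugating by $F$ gives $C(X,F')\leq R_1$. Finally, \eqref{eq:recursion} for arbitrary $m$ gives $M_1=C(\Omega,F)$.
\end{proof}

\subsection{The relations of $T(\varphi)$}

For the rest of this section, let $H\to G$ be a homomorphism. Suppose that for each chart $e$ we are given homomorphisms
$$\kappa_e:C(X,F')\to H,\qquad\lambda_e:M\to H,$$
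which lift $f\mapsto f^e$ and $m\mapsto\iota(m)^e$. Our first condition on them is:
\begin{enumerate}
\item[(L1)] $\kappa_{\tau e}(f)=\kappa_e(\varphi f)$, and $\kappa_{ee'}(f)=\kappa_e(f^{e'})$ for inner $e'$.
\end{enumerate}

\begin{lemma}
\label{lem:Tphi}
The groups $C(X,F')^e$ generate $T(\varphi)$. If (L1) holds, then there is a homomorphism $\chi:T(\varphi)\to H$ with $\chi(f^e)=\kappa_e(f)$ for all $e$ and $f$.
\end{lemma}

\begin{proof}
For $a\in\D$, let $T_a\leq T(\varphi)$ consist of the elements that are trivial near $X\times\{a\}$. It is the directed union of the groups $C(X,F')^e$ with $e[0,1]\subset(a,a+1)$. So (L1) defines $\chi$ on each $T_a$. These definitions agree on each $T_a\cap T_b$, since this group is generated by the $C(X,F')^e$ with $e$ avoiding $\{a,b\}+\Z$. Hence $\chi(g'g'')=\chi(g')\chi(g'')$ gives a well-defined map on the set $T_{1/2}T_0$.

Let $d(g,h)=\sup_{z,x}|g_z(x)-h_z(x)|$, a right-invariant metric on $\cH$. Call $g\in T(\varphi)$ \emph{small} if $d(g,1)<\frac1{16}$. Let $g,h$ be small. Write $g=g'g''$, where $g'\in T_{1/2}$ agrees with $g$ on $[-\frac14,\frac14]$. Write $h=h'h''$, where $h'\in T(\varphi)$ is supported in $(-\frac18,\frac18)+\Z$ and agrees with $h$ near $0$. Then $g'',h''\in T_0$, and $g'',h'$ are commuting elements of $T_{3/16}$. Therefore $gh=(g'h')(g''h'')$ and
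\begin{equation}
\label{eq:small}
\chi(gh)=\chi(g)\chi(h).
\end{equation}

The set $\cH$ is convex. Also $T(\varphi)$ is dense in it: approximate the values of an element on a fine dyadic grid by locally constant dyadic values, and interpolate. Approximating the segment from $g$ to $1$ shows that small elements generate $T(\varphi)$. This proves the first assertion.

Now let $b_n\cdots b_1=1$, with all $b_i$ small, and put $g_i=b_i\cdots b_1$. For $N$ large and $0\leq k\leq N$, approximate $(1-\frac kN)g_i+\frac kN\,\mathrm{id}$ closely by $g_{i,k}\in T(\varphi)$, exactly so on the boundary of this grid. Neighbours in the grid differ by small elements. Applying \eqref{eq:small} to each square gives $\chi(b_n)\cdots\chi(b_1)=1$. So $\chi$ extends from small elements to a homomorphism. It has the required values, because $C(X,F')^e$ is generated by elements supported on very short arcs, and these are small and lie in $T_0$ or $T_{1/2}$.
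\end{proof}

In particular $G$ is generated by $\Tb$ and $R^e$, for one chart $e$. So $G$ is finitely generated.

\subsection{The relations of $G$}

A \emph{letter set} is a set $V=\{z\in X : z(0)=a\}$ with $a\in\cA$. The remaining conditions are:
\begin{enumerate}
\item[(L2)] $\lambda_{\tau e}(m)=\lambda_e(\varphi m)$, and $\chi(t)\lambda_e(m)\chi(t)^{-1}=\lambda_{te}(m)$ for $t\in\Tb$.
\item[(L3)] If $e,e'$ are disjoint, the images of $\kappa_e,\lambda_e$ commute with those of $\kappa_{e'},\lambda_{e'}$.
\item[(L4)] $\lambda_e(m)=\kappa_{ee_0}(\theta_0m)\prod_{i=1}^r\lambda_{ee_i}(\theta_im)$.
\item[(L5)] If $V$ is a letter set and $e[0,1]\cup e'[0,1]$ has diameter less than $1$, then all elements $\kappa_e(f_V)$, $\lambda_e(m_V)$ commute with all elements $\kappa_{e'}(f'_{V^c})$, $\lambda_{e'}(m'_{V^c})$.
\end{enumerate}
All five conditions hold when $H=G$.

\begin{proposition}
\label{prop:relations}
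If (L1)--(L5) hold, then the subgroup of $H$ generated by the images of all $\kappa_e$ and $\lambda_e$ maps isomorphically onto $G$.
\end{proposition}

\begin{proof}
Put $\mathcal T=\chi(T(\varphi))$, which maps isomorphically onto $T(\varphi)$. A \emph{row} is a product $\prod_I\lambda_I(m_I)$ over finitely many standard intervals with disjoint interiors. It has \emph{level} $N$ if all addresses have the form $u1^k0$, with $|u|=N$ and $k\geq0$. Distinct intervals of this form have disjoint interiors, so the rows of level $N$ form a group, by (L3).

Given a row and a large $N$, apply (L4) repeatedly to each factor whose address has length at most $N$. This terminates, and \emph{refines} the row to a commuting product of an element of $\mathcal T$ and a row of level $N$.

Let $\mathcal E$ be the set of products of an element of $\mathcal T$ and a row, in this order. We claim that $\mathcal E\mathcal T=\mathcal E$. By Lemma \ref{lem:Tphi}, $\mathcal T$ is generated by $\chi(\Tb)$ and the elements $\kappa_{e_0}(f_V)$, where $f\in F'$ and $V$ is a letter set. So it suffices to show that $k^{-1}\ell k\in\mathcal E$, when $k$ is such a generator and $\ell$ is a row of large enough level.

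Suppose that $k=\chi(t)$. Then $t^{-1}$ maps each interval of $\ell$ affinely to an integer translate of a standard interval. So $k^{-1}\ell k$ is a row, by (L2).

Suppose that $k=\kappa_{e_0}(f_V)$. Write $\ell=\ell_V\ell_{V^c}$ by restricting each $m_I$. By (L5),
$$k^{-1}\ell k=\big(\chi(f^{e_0})^{-1}\,\ell_V\,\chi(f^{e_0})\big)\,\ell_{V^c}.$$
This is the product of a row supported over $V$ and a row supported over $V^c$. Refine both to a common level. Two standard intervals are nested or have disjoint interiors. So by (L3) and (L5), all factors coming from the first row commute with all factors coming from the second. Collecting them gives an element of $\mathcal E$, and proves the claim.

Now let $\ell,\ell'$ be rows, and refine them to $t\ell_N$ and $\ell_N't'$. Then $\ell\ell'=t(\ell_N\ell'_N)t'\in\mathcal E\mathcal T=\mathcal E$. So $\mathcal E$ is a group, and by (L2) it is the subgroup in the statement. It maps onto $G$. If $t\prod_I\lambda_I(m_I)$ maps to $1$, then every $\iota(m_I)_z$ has finitely many breakpoints in $[0,1]$. By Lemma \ref{lem:special} all $m_I$ are trivial, and then $t=1$.
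\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to show that $G$ is finitely presented. The main step is to do so modulo a center.

\begin{proposition}
\label{prop:main}
There is a central extension $1\to Z\to\Gt\to G\to1$ such that $\Gt$ is finitely presented and perfect.
\end{proposition}

We first deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:easy} and \ref{prop:main}, it suffices to show that $Z$ is finitely generated. Let $c:\HH_2(G)\to Z$ be the homomorphism defined by the extension. Composing it with the maps induced by $f\mapsto f^e$ and $m\mapsto\iota(m)^e$, and using Lemma \ref{lem:H2}, we obtain
$$c_X:C(X,\Z)\to Z,\qquad c_\Omega:C(\Omega,\Z)\to Z.$$
Inner automorphisms act trivially on homology. So these maps do not depend on $e$, and are $\varphi$-invariant. By Item 3 of Proposition \ref{prop:W}, the image $Z_0$ of $c_X$ is finitely generated.

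The factors in \eqref{eq:recursion} are homomorphisms of the perfect group $M$ with commuting images. So their effects on $\HH_2$ add up:
$$c_\Omega=c_X\circ(\theta_0)_*+\sum_{i=1}^rc_\Omega\circ(\theta_i)_*.$$
By Lemma \ref{lem:H2}, the two terms coming from each move cancel. Hence $c_\Omega$ also takes values in $Z_0$.

It follows that $f\mapsto f^e$ and $m\mapsto\iota(m)^e$ lift to homomorphisms $\kappa_e$, $\lambda_e$ into $\Gt/Z_0$. A homomorphism of a perfect group has at most one lift to a central extension, and lifts of commuting perfect groups commute. So (L1)--(L5) hold in $\Gt/Z_0$, because they hold in $G$. By Proposition \ref{prop:relations}, $\Gt/Z_0\cong G\times Z/Z_0$. Since $\Gt$ is perfect, $Z=Z_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reflexive}]
The group $\Gamma$ is countable, so a bounded cocycle takes values in a separable closed invariant subspace of $E$. This subspace is reflexive, and hence a separable dual module. Now apply Theorem \ref{thm:grho} or \ref{thm:main}.
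\end{proof}

\subsection{The relations of $M$}

Fix a finite generating set $\mathcal S$ of $A$. Let $\cF$ be the free group on the symbols $\varphi^ns$, where $n\in\Z$ and $s\in\mathcal S$. It comes with an automorphism $\varphi$ and a $\varphi$-equivariant evaluation map $\cF\to C(\Omega,F)$. Lift $\theta_1,\ldots,\theta_r$ to endomorphisms of $\cF$ commuting with $\varphi$. This is possible because the image of the evaluation contains $M$. Our aim is to derive the relations of $M$ from finitely many, using these endomorphisms.

Write $L=F'$, and let $\Lt$ be its universal central extension. Then $C(Y,\Lt)$ is the universal central extension of $C(Y,L)$.

\begin{lemma}
\label{lem:three}
Let $\sigma_i:L^\cA\to Q$, $i\in\mathcal I$, be homomorphisms, and let $N$ be generated by their images. Suppose that for all $i_1,i_2,i_3\in\mathcal I$ there is a homomorphism $L^{\cA^3}\to Q$ which restricts to $\sigma_{i_k}$ on functions of the $k$-th coordinate. Then there is a surjective homomorphism $C(\cA^{\mathcal I},\Lt)\to N$ which, on functions of the $i$-th coordinate, is the projection to $L^\cA$ followed by $\sigma_i$.
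\end{lemma}

\begin{proof}
For $a\in\cA$, let $N_{i,a}$ be generated by the groups $[\sigma_i(L_{\{a\}}),\sigma_{i'}(L_{\{b\}})]$, for all $i'$ and $b$. Fix $i$. The hypothesis for the triples $(i,i',i'')$ shows that the groups $N_{i,a}$, $a\in\cA$, commute with each other and generate $N$, and that $\sigma_i(L_{\{a\}})\leq N_{i,a}$. As $N$ is perfect, $\overline N=N/Z(N)$ has trivial center. So $\overline N$ is the direct product of the images of the $N_{i,a}$. Let $\pi_{i,a}$ be the projections.

In a group with trivial center, a direct factor is a centralizer, so it splits along every other direct decomposition. Hence all the $\pi_{i,a}$ commute. The $\sigma_i$ have a common restriction $\sigma$ to the constants. For a cylinder $U=\{y_{i_1}=a_1,\ldots,y_{i_k}=a_k\}$, the formula $f_U\mapsto\pi_{i_1,a_1}\cdots\pi_{i_k,a_k}\sigma(f)$ thus defines a homomorphism $C(\cA^{\mathcal I},L)\to\overline N$ extending all the $\sigma_i$. Its unique lift $C(\cA^{\mathcal I},\Lt)\to N$ is as required.
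\end{proof}

If a quotient $Q$ of $\cF$ satisfies the defining relations of $A$, we get a homomorphism $A\to Q$. For $0\leq c\leq 3$, let $\sigma_{c,0}:F^\cA\to Q$ be its restriction to functions of the $c$-th letter. When $\varphi$ acts on $Q$, put $\sigma_{c,n}=\varphi^{-n}\sigma_{c,0}$. This corresponds to functions of $\omega_c(n)$.

\begin{lemma}
\label{lem:M}
There is a finite subset $K_0$ of the kernel of $\cF\to C(\Omega,F)$, containing defining relations of $A$, with the following property. Let $K\supset K_0$ be a normal subgroup of $\cF$ stable under $\varphi^{\pm1},\theta_1,\ldots,\theta_r$, and let $Q=\cF/K$. Then there is a homomorphism $\nu:M\to Q$ which is given by $\sigma_{c,n}$ on functions of $\omega_c(n)$, commutes with $\varphi$ and the $\theta_i$, and has every $\theta_i(Q)$ in its image.
\end{lemma}

\begin{proof}
We put relations of $C(\Omega,F)$ into $K_0$ in four steps. Each step uses finitely many, and they do not depend on $K$. \\

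\emph{Step 1.} Require that all $\sigma_{c,n}$ agree on constants. For each move $\Theta$ not involving $\psi$ and each $c$, we have $(\Theta\omega)_c(0)=\omega_{c'}(n')$ for some $c',n'$. Require that $\theta\sigma_{c,0}=\sigma_{c',n'}j$, where $\theta$ is the endomorphism given by $\Theta$ and $j$.

Given three indices $(c_i,n_i)$, some composition $\theta$ of $k$ such endomorphisms satisfies $\theta\sigma_{i,0}=\sigma_{c_i,n_i}j^k$ for $i=1,2,3$. Composing $A\to Q$ with $\theta$, we see that the three maps $\sigma_{c_i,n_i}$, restricted to $j^k(F)^\cA$, extend to $j^k(F)^{\cA^3}$. Conjugating by constants, we may replace $j^k(F)$ by $F^e$, for any inner chart $e$. On $(L^e)^{\cA^3}$ the extension is unique, since $L$ is perfect. The groups $L^e$ exhaust $L$, so Lemma \ref{lem:three} applies. With $\Sigma=(\cA^\Z)^4$, it gives a $\varphi$-equivariant surjection
$$\tilde\nu:C(\Sigma,\Lt)\to N\leq Q.$$
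Each element of $C(\Sigma,\Lt)$ is a product of functions of single letters. So its image is represented by a word in $\cF$ which is independent of $K$, and which evaluates to its image in $M$. \\

\emph{Step 2.} Extend $\psi^{\pm1}$ to sliding block codes $\psi_\pm$ of $\cA^\Z$. This extends the moves to $\Sigma$. Lifting $j$ and $\bar\jmath$ to $\Lt$, we obtain endomorphisms $\tilde\theta_i$ of $C(\Sigma,\Lt)$.

For $s\in\mathcal S$, regard $\theta_is$ as an element of $C(\Sigma,L)$ and choose a lift of it to $C(\Sigma,\Lt)$. Require that $\tilde\nu$ sends this lift to the element $\theta_is$ of $Q$. Then $\theta_i(Q)\leq N$. Moreover $\theta_i\tilde\nu$ and $\tilde\nu\tilde\theta_i$ agree modulo $Z(N)$ on functions of a single letter, and so everywhere. As their domain is perfect, $\theta_i\tilde\nu=\tilde\nu\tilde\theta_i$. \\

\emph{Step 3.} Call a clopen set $U\subset\Sigma$ \emph{null} if $\tilde\nu$ kills $\Lt_U$. Since $L$ is simple and $\Lt$ is perfect, it is enough for this that $\tilde\nu$ kills one non-central element of $\Lt_U$. Null sets are closed under clopen subsets, finite unions and shifts. By Step 2 they are closed under preimages by moves. So the complement $\Omega'$ of their union is a subshift, stable under the moves.

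For a large $l$, require that every cylinder of length $l$ which misses $\Omega$ is null. Let $W'$ be the set of all coordinates of points of $\Omega'$. It is stable under $\psi_\pm$, and its words of length $l$ occur in $W$. If $l$ is large enough, then $\psi_+$ and $\psi_-$ are mutually inverse on $W'$, and the $\Z^2$-configuration of each point of $W'$ satisfies the local rules given by Item 1 of Proposition \ref{prop:W}. So $W'\subset W$. The coordinate $\omega_0$ of a point of $\Omega'$ has all its letters in $\cA_0$, so $\Omega'\subset\Omega$. By compactness, every clopen set missing $\Omega$ is null. Hence $\tilde\nu$ factors through $C(\Omega,\Lt)$. \\

\emph{Step 4.} The kernel of $C(\Omega,\Lt)\to M$ is $C(\Omega,\Z)=C(X,\Z)\otimes C(W,\Z)^{\otimes3}$. By Item 3 of Proposition \ref{prop:W}, it is a finitely generated module over the group generated by $\varphi$ and the moves of type (i). By Step 2 and Lemma \ref{lem:H2}, its intersection with $\ker\tilde\nu$ is a submodule. Require that $\tilde\nu$ kills a finite set of module generators. Then $\tilde\nu$ descends to the desired map $\nu$.
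\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

Fix a chart $e_*$ and a finite generating set $\mathcal U$ of $R$. The free product of $\Tb$ with the free group on $\mathcal U$ is finitely presented, and it maps onto $G$ by $u\mapsto u^{e_*}$. We obtain $\Gt$ from it by imposing finitely many relations that hold in $G$. Each ``we require'' below refers to finitely many such relations. \\

We require that $\Gt$ is perfect, and that $\mathcal U$ commutes with the stabilizer of $e_*$ in $\Tb$. Then $\Rt^{te_*}:=t\langle\mathcal U\rangle t^{-1}$ defines a finitely generated subgroup $\Rt^e$ for each chart $e$. We require that $\Rt^e$ contains $F^e$, is normalized by $\tau$, and contains $\Rt^{ee'}$ for inner $e'$. By transitivity, it suffices to impose this for one $e$ and one $e'$.

We also require that
\begin{equation}
\label{eq:commute}
[\Rt^e,\Rt^{e'}]=1\quad\text{ whenever $e,e'$ are disjoint.}
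\end{equation}
To see that this is a finite condition, note that $\Rt^{\tau e'}=\Rt^{e'}$, so we may assume that $e'$ lies between $e$ and $\tau e$. Such pairs form four $\Tb$-orbits, according to which endpoints coincide.

View $F^\cA$ as a group of functions of $z(0)$. We require that $f\mapsto f^{e_*}$ lifts to a homomorphism $F^\cA\to\Gt$ whose image commutes with the stabilizer of $e_*$. Conjugating gives $\gamma_e:F^\cA\to\Gt$ for all $e$. We require that $\gamma_e(f)=f^e\in\Tb$ for constant $f$, and that
\begin{equation}
\label{eq:gamma}
\gamma_{ee'}(f)=\gamma_e(f^{e'})\in\Rt^e\quad\text{ for inner $e'$.}
\end{equation}
Again, one $e$ and one $e'$ suffice.

We now define two homomorphisms $\Gamma_e,\Lambda_e:\cF\to\Gt$. For $s\in\mathcal S$, let $\Gamma_e(s)$ be the image under $\gamma_e$ of the restriction of $s$ to the diagonal of $\cA^4$. Let $\Lambda_{e_*}(s)\in\Rt^{e_*}$ be a lift of $\iota(s)^{e_*}$, and define $\Lambda_e(s)$ by conjugation. Extend both maps so that $\varphi$ corresponds to conjugation by $\tau$. Then $\Lambda_e(\cF)\leq\Rt^e$. By Lemma \ref{lem:R}, we may require that $\Tb$ and $\Lambda_{e_*}(\mathcal S)$ generate $\Gt$. We also require that
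\begin{equation}
\label{eq:lifted}
\Lambda_e(w)=\Gamma_{ee_0}(w)\prod_{i=1}^r\Lambda_{ee_i}(\theta_iw)
\end{equation}
for $e=e_*$ and $w\in\mathcal S$. By conjugation, it holds for all $e$ and all free generators of $\cF$. The factors on the right commute, by \eqref{eq:commute} and \eqref{eq:gamma}, so it holds for all $w\in\cF$. Finally, we require that $\Lambda_e(K_0)=1$.

Let $\Gb=\Gt/Z(\Gt)$. It maps onto $G$, since $G$ has trivial center. Let $K$ be the kernel of $\Lambda_e:\cF\to\Gb$. It does not depend on $e$, and it is stable under $\varphi^{\pm1}$.

\begin{claim}
If $w\in K$, then $\theta_iw\in K$ for $1\leq i\leq r$, and $\Gamma_e(w)$ is central in $\Gt$.
\end{claim}

\begin{proof}
Conjugate \eqref{eq:lifted} by $t=(t_i^+)^e\in\Tb$. The left side is central, and all factors on the right except the $i$-th are unchanged. So $\Lambda_{ee_i}(\theta_iw)=\Lambda_{tee_i}(\theta_iw)$.

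Consider unordered pairs of charts whose images are disjoint and have a union of diameter less than $1$. The group $\Tb$ is transitive on them, and any two charts are joined by a chain of such pairs. Hence $\Lambda_e(\theta_iw)$ is independent of $e$. It therefore commutes with $\Tb$, and by \eqref{eq:commute} with $\Rt^{e_*}$. So it is central. The assertion on $\Gamma_e(w)$ now follows from \eqref{eq:lifted}.
\end{proof}

So Lemma \ref{lem:M} applies to $K$, and both $\Lambda_e$ and $\Gamma_e$ induce maps $Q\to\Gb$. Put $\lambda_e=\Lambda_e\nu:M\to\Gb$. This lifts $m\mapsto\iota(m)^e$, as one checks on functions of a single letter.

On functions of $\omega_c(n)$, the map $\Gamma_e\nu$ is given by $\gamma_{\tau^{-n}e}$, whatever the value of $c$. Taking commutators, it kills $F'_U$ for each $U=\{\omega_c(n)=a,\ \omega_{c'}(n)=a'\}$ with $a\neq a'$. These sets cover the complement of $\{(z,z,z,z) : z\in X\}$ in $\Omega$. Hence $\Gamma_e\nu=\kappa_e\theta_0$ for a homomorphism $\kappa_e:C(X,F')\to\Gb$. It is determined by
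$$\kappa_e(\varphi^nf)=\gamma_{\tau^ne}(f),\qquad f\in(F')^\cA.$$

By this formula and \eqref{eq:gamma}, condition (L1) holds and $\kappa_e$ takes values in the image of $\Rt^e$. The map $\chi$ of Lemma \ref{lem:Tphi} restricts to the natural map on $\Tb$, since it does so on each $(F')^e$. So (L2) holds by construction. Conditions (L3) and (L4) follow from \eqref{eq:commute} and \eqref{eq:lifted}.

\begin{claim}
After imposing finitely many further relations, (L5) holds in $\Gb$.
\end{claim}

\begin{proof}
Let $V$ be one of the finitely many letter sets. For $p\in R$, the elements $(p_V)^{e_*}$ and $(p_{V^c})^{e_*}$ lie in $G$, as one checks on the defining generators of $R$. For $u\in\mathcal U$, choose lifts $u',u''\in\Gt$ of $(u_V)^{e_*}$ and $(u_{V^c})^{e_*}$. We require that $u=u'u''$ and $[u',v'']=1$ for all $u,v\in\mathcal U$. Then the groups $B'=\langle u' : u\in\mathcal U\rangle$ and $B''=\langle u'' : u\in\mathcal U\rangle$ commute, and both are normalized by $\Rt^{e_*}$.

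Fix $1\neq f\in F'$. The elements $\kappa_{e_*e_0}(f_V)$ and $\lambda_{e_*e_0}(f_V)$ are represented by fixed words, and we require these words to lie in $B'$. The normal closure of $f_V$, in $C(X,F')$ or in $M$, consists of all functions supported over $V$. Since $\kappa_{e_*e_0}$ and $\lambda_{e_*e_0}$ take values in the image of $\Rt^{e_*}$, they send all these functions into the image of $B'$. Conjugating by $F^{e_*}$, we may replace $e_0$ by any inner chart. We do the same for $V^c$ and $B''$. This proves (L5), because any two charts as in (L5) can be moved together into the interior of $e_*[0,1]$ by an element of $\Tb$.
\end{proof}

The images of the $\kappa_e$ and $\lambda_e$ generate $\Gb$. Indeed, the subgroup they generate contains $\Tb$. It also contains each factor on the right of \eqref{eq:lifted}, by \eqref{eq:gamma} and because $\theta_i(Q)\leq\nu(M)$. So $\Gb\to G$ is an isomorphism, by Proposition \ref{prop:relations}. This proves Proposition \ref{prop:main}. \qed

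\end{document}
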